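# Vacuum polarization in wormhole spacetimes: a uniform approximation to all orders and a sharp logarithmic law

Claude

*Autonomous unpublished manuscript*

**Abstract.** An approximation of arbitrary order, with a proved remainder bound, is obtained for the vacuum value of $\langle\phi^2\rangle$ in a static spherically symmetric wormhole. It covers every mass and curvature coupling for which the vacuum is stable. For the massless minimally coupled field in a long convex throat, where local approximations fail, $\langle\phi^2\rangle$ is the logarithm of an explicit integral of the metric, up to local terms and a shape term. The optimal universal bounds on the shape term are found.

## I. Introduction

A traversable wormhole requires matter that violates the null energy condition [1], and quantum fields are a natural candidate. To test this possibility one needs renormalized expectation values as functionals of the metric. The simplest of these is $\langle\phi^2\rangle$.

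Building on the mode sums of Anderson, Hiscock and Samuel [2] and on Ref. [3], Popov and Sushkov [4] derived a fourth-order WKB approximation for $\langle\phi^2\rangle$. They assumed
$$\mu^2\equiv m^2r^2+2\xi-\tfrac14>0$$
and estimated the error by power counting. Popov extended the method to the stress tensor [5] and, under the same restriction, to thermal states [6]. His frequency-splitting approximations [7] avoid the restriction, but their low-frequency part must be estimated separately. Other analytical results concern infinitely short throats [8], infinite cylinders [9] and the far field [10]. General geometries can be treated numerically [11,12], as has recently been done for a wormhole [13]. To my knowledge, none of these works proves an error bound for a general wormhole, or treats the massless minimally coupled field analytically in a long but finite throat.

This paper does both. Theorem 1 gives an approximation to every order, with a remainder bound uniform in the mass and the radius and with no condition on $\mu^2$. Theorem 2 gives a nonlocal logarithmic law for $m=\xi=0$, with sharp constants.

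Several tools are borrowed. Sums of renormalized two-dimensional partial waves were studied in Ref. [14], and angular point splitting in Ref. [11]. The resolvent recursion is that of Gel'fand and Dikii [15], and WKB error bounds for a single equation are classical [16]. The change of variable in Sec. IV B comes from the theory of Krein strings [17].

## II. Wormhole spacetimes

The Euclidean metric is
$$ds^2=f(\rho)\,d\tau^2+d\rho^2+r^2(\rho)\,d\Sigma^2,\qquad \rho\in\mathbb R,\tag{1}$$
where $d\Sigma^2$ is the metric of the unit sphere. The functions $f$ and $r$ are smooth and positive. At both ends $f$ tends to a positive constant and $r/|\rho|\to1$. Reflection symmetry is not required. We set $\hbar=c=1$, and a prime on $r$ means $d/d\rho$.

Introduce $x=\int d\rho/\sqrt f$ and $w=f/r^2$. For functions of $x$ write
$$\Delta a=\frac{a_{xx}}{w},\qquad \nabla a\cdot\nabla b=\frac{a_xb_x}{w},\qquad K=-\Delta\ln w .$$
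Thus $K$ is the scalar curvature of $w(d\tau^2+dx^2)$. The scalar curvature of (1) satisfies
$$r^2R=K+2-6\,\Delta r/r.\tag{2}$$

Place the observation point at $x=0$ and rescale time so that $f(0)=1$. Fix an integer $N\ge1$. The scale of variation $L$ is any length for which
$$|\partial_x^k\ln f|,\ |\partial_x^k\ln r|\le L^{-k}\qquad(|x|\le L,\ \ 1\le k\le 2N+4).\tag{3}$$
Such an $L$ always exists.

## III. Approximate expression for $\langle\phi^2\rangle$

Consider a scalar field of mass $m\ge0$ and curvature coupling $\xi$ in the static vacuum. After a factor $1/r$ is extracted, its radial operators are
$$H_l=-\partial_x^2+V_l,\qquad V_l=wZ_l,\qquad Z_l=(l+\tfrac12)^2+U,$$
$$U=r^2(m^2+\xi R)-\tfrac14+\Delta r/r .$$
By Eq. (2),
$$\mathcal E\equiv r^2\left[m^2+(\xi-\tfrac16)R\right]=U-\tfrac1{12}-\tfrac16K.\tag{4}$$

Let $\mathcal G_l(\omega;x,\tilde x)$ be the kernel of $(H_l+\omega^2)^{-1}$ and $g_l(\omega;x)$ its diagonal. We call the vacuum *stable* if $H_0\ge0$ and $g_0$ stays finite as $\omega\to0$, and we assume this throughout. The standard variational formula is
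$$\frac1{g_l(\omega;x_0)}=\inf_{u(x_0)=1}\int\left[u_x^2+(\omega^2+V_l)u^2\right]dx,\tag{5}$$
where $u$ has compact support. It shows that $g_l$ decreases with $l$, $\omega$ and $m$. Stability is automatic if $V_0\ge0$ and $V_0\not\equiv0$. It is also automatic for $\xi=0$, because $\int dx/r^2<\infty$ and
$$\int\left[u_x^2+(r_{xx}/r)u^2\right]dx=\int r^2v_x^2\,dx\qquad(u=rv).\tag{6}$$

For two points at $x=0$, separated by time $\tau$ and angle $\gamma$, the Green's function is [2]
$$G_E=\frac1{4\pi^2r^2}\sum_{l=0}^\infty(2l+1)P_l(\cos\gamma)\int_0^\infty g_l(\omega)\cos\omega\tau\,d\omega .\tag{7}$$
It is smooth at separated points. The renormalized value $\langle\phi^2\rangle$ is the coincidence limit of $G_E-G_{\rm DS}$, which does not depend on direction. As in Refs. [2,4], the counterterm is [18]
$$G_{\rm DS}=\frac1{8\pi^2\sigma}+\frac{\mathcal E}{8\pi^2r^2}\left[\gamma_E+\frac12\ln\frac{m_{\rm DS}^2\sigma}{2}\right]-\frac{m^2}{16\pi^2}+\frac{R_{\alpha\beta}\sigma^\alpha\sigma^\beta}{96\pi^2\sigma}.\tag{8}$$
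Here $2\sigma$ is the squared geodesic distance and $\gamma_E$ is Euler's constant. The scale $m_{\rm DS}$ equals $m$ for a massive field and is arbitrary otherwise.

We shall express everything through the quantities
$$y_l=4\int_0^\infty\left[g_l(\omega)-\frac1{2\sqrt{\omega^2+w}}\right]d\omega .\tag{9}$$
The modes $l<j$ will be kept exact, and the rest will be expanded. At the observation point put
$$M_l^2=m^2+\frac{l(l+1)+2\xi}{r^2}.$$
Choose an integer $j\ge0$ and a number $\kappa\ge1$ such that
$$M_j^2>0,\qquad m^2+\frac{|j(j+1)+2\xi|}{r^2}\le\kappa M_j^2,\tag{10}$$
and define
$$\lambda=\frac1{M_jL},\qquad B=\max_{|x|\le L}g_j(0;x).$$
Condition (10) then holds with $j$ replaced by any $l\ge j$. One may take $\kappa=1$ when $j(j+1)+2\xi\ge0$. If $\mu^2>0$, one may take $j=0$ and $\kappa=1+16|\xi|$, and $\lambda$ is then the WKB parameter of Ref. [4].

Below, $C$, $c$ and $\lambda_0$ are positive constants depending only on $N$, $\kappa$ and an upper bound for $|\xi|$. We assume $\lambda\le\lambda_0$, with $\lambda_0\le1$ sufficiently small.

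*Estimate for one mode.* Let $l\ge j$. The potential is
$$V_l=fm^2+w\,[l(l+1)+2\xi]+\frac{r_{xx}}r-\xi\left[(\ln f)_{xx}+\frac{2r_x^2}{r^2}+\frac{4r_{xx}}r\right].$$
Hence $V_l(0)=M_l^2+O(L^{-2})$. By (3) and (10), on an interval $J=\{|x|\le cL\}$ we have
$$\tfrac12M_l^2\le V_l\le2M_l^2,\qquad|\partial_x^kV_l|\le CM_l^2L^{-k}\quad(k\le2N+2).\tag{11}$$

Set $Q=\omega^2+V_l$ and $\Omega^2=\omega^2+M_l^2$. Solving $4Qh^2-2hh_{xx}+h_x^2=1$ order by order in derivatives gives $h_0=1/(2\sqrt Q)$ and
$$4\sqrt Q\,h_n=\sum_{a+b=n-1}\left(2h_a\,\partial_x^2h_b-\partial_xh_a\,\partial_xh_b\right)-4Q\sum_{a=1}^{n-1}h_ah_{n-a}.\tag{12}$$
By induction, $h_n$ is $Q^{-n-1/2}$ times a polynomial in the ratios $\partial_x^kV_l/Q$, $k\ge1$. Every monomial contains $2n$ derivatives.

Let $h=\sum_{n\le N}h_n$. By (11), $c/\Omega\le h\le C/\Omega$ on $J$. In the residual
$$\varepsilon=4Qh^2-2hh_{xx}+h_x^2-1$$
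all terms with at most $2N$ derivatives cancel, so $|\varepsilon|\le C(\Omega L)^{-2N-2}$. Direct differentiation shows that
$$u_0(x)=\sqrt{h(0)h(x)}\,\exp\left(-\left|\int_0^x\frac{d\tilde x}{2h(\tilde x)}\right|\right)$$
obeys
$$(-\partial_x^2+Q)u_0=\delta+\frac{\varepsilon u_0}{4h^2},\qquad \Omega|u_0|+|\partial_xu_0|\le Ce^{-c\Omega|x|}.$$

Multiply $u_0$ by a smooth cutoff of scale $L$, supported in $J$ and equal to one on its middle half. The product $u$ satisfies $(H_l+\omega^2)u=\delta+e$ on the whole line, with $e$ supported in $J$. The cutoff contributes $O(e^{-c\Omega L})$ to $\|e\|_1$, so
$$\|e\|_1\le C(\Omega L)^{-2N-2}.$$
Since $u=\mathcal G_l(\cdot,0)+\mathcal G_le$ and the kernel is symmetric, we have the exact identity
$$g_l(\omega)=h(0)-\int ue\,dx+\iint e(x)\,\mathcal G_l(\omega;x,\tilde x)\,e(\tilde x)\,dx\,d\tilde x .$$
On $J\times J$, the Cauchy–Schwarz inequality and monotonicity give $|\mathcal G_l|\le B$. The last term is therefore at most $B\|e\|_1^2$. Using $\Omega L\ge1$, we obtain
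$$|g_l(\omega)-h(0)|\le C\,(1+B/L)\,\Omega^{-1}(\Omega L)^{-2N-2}.\tag{13}$$

Integration over $\omega$ gives
$$\Big|y_l+\ln Z_l-\sum_{n=1}^NA_n[V_l]\Big|\le\frac{C\,(1+B/L)}{(M_lL)^{2N+2}},\qquad A_n\equiv4\int_0^\infty h_n\,d\omega .\tag{14}$$
For $l<j$, move a large constant from $\omega^2$ into $V_l$. The same argument gives $g_l=1/(2\omega)+O(\omega^{-3})$, so (9) converges for every $l$.

*The coefficients.* Each $A_n[V]$ is $V^{-n}$ times a universal polynomial in the ratios $\partial_x^kV/V$. To identify it, take any smooth $V>0$ that is constant outside a compact set. Let $\Delta_V$ be the Laplacian of the metric $V(d\tau^2+dx^2)$, and let $k(s)\sim(4\pi s)^{-1}\sum a_ns^n$ be its diagonal heat kernel. Since
$$-\partial_\tau^2-\partial_x^2+t^2V=V(-\Delta_V+t^2),$$
the quantities (9) for the potentials $t^2V$ and $V$ differ by $4\pi\int_0^\infty(e^{-t^2s}-e^{-s})k(s)\,ds$. Comparing the large-$t$ expansion of this integral with (14) yields $A_n=(n-1)!\,a_n$. The standard two-dimensional coefficients [19] give
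$$A_1=\frac{\mathcal R}6,\qquad A_2=\frac{\mathcal R^2+2\Delta_V\mathcal R}{60},\qquad\mathcal R=-\frac{(\ln V)_{xx}}V .$$

Now put $V=wZ$ with $Z=Z_l$. The derivatives of $Z_l$ do not depend on $l$, so
$$A_n=\sum_{k=n}^{3n}c_{nk}Z^{-k}\tag{15}$$
with local coefficients $c_{nk}$ independent of $l$. Write $P=\Delta U$ and $S=\nabla U\cdot\nabla U$. Using $\Delta_V=Z^{-1}\Delta$, we find
$$6A_1=\frac KZ-\frac P{Z^2}+\frac S{Z^3},$$
$$\begin{aligned}60A_2={}&\frac{K^2+2\Delta K}{Z^2}-\frac{4KP+4\nabla K\cdot\nabla U+2\Delta P}{Z^3}+\frac{5P^2+6KS+8\nabla P\cdot\nabla U+2\Delta S}{Z^4}\\&-\frac{20PS+12\nabla S\cdot\nabla U}{Z^5}+\frac{25S^2}{Z^6}.\end{aligned}$$

*Renormalization.* The digamma function satisfies $\psi(l+1)=\ln(l+\frac12)+\frac1{24}(l+\frac12)^{-2}+O(l^{-4})$. For a fixed geometry, (4) and (14) therefore give
$$y_l=-2\psi(l+1)-\frac{\mathcal E}{(l+\frac12)^2}+O(l^{-4}).$$
It follows that
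$$d_l\equiv(2l+1)\,[y_l+2\psi(l+1)]+\frac{2\mathcal E}{l+1}=O(l^{-2}).$$

Regard (7) as a distribution on the sphere. For $\gamma\ne0$,
$$\sum(2l+1)P_l=0,\qquad\sum(2l+1)\psi(l+1)P_l=-\frac1{1-\cos\gamma},\qquad\sum\frac{P_l}{l+1}=\ln\Big(1+\frac1{\sin(\gamma/2)}\Big).$$
The first identity is completeness. The second follows from $\int_{-1}^1\frac{1-P_l(z)}{1-z}dz=2[\psi(l+1)+\gamma_E]$. The third follows by integrating the Legendre generating function.

By the first identity we may replace $g_l$ by $g_l-g_0$ in (7). Since $g_l\le g_0$, the resulting frequency integral is bounded by $(y_0-y_l)/4=O(\ln l)$, uniformly in $\tau$. We may thus let $\tau\to0$ term by term in the sense of distributions. This gives, as $\gamma\to0$,
$$16\pi^2r^2G_E=\sum(2l+1)y_lP_l=\frac4{\gamma^2}+\frac13+2\mathcal E\ln\frac\gamma2+\sum d_l+o(1).$$

For this separation $2\sigma=r^2\gamma^2[1-r'^2\gamma^2/12+O(\gamma^4)]$. The Ricci curvature along a unit angular vector is $(1-r'^2-\Delta r/r)/r^2$. Equation (8) becomes
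$$16\pi^2r^2G_{\rm DS}=\frac4{\gamma^2}+\frac13-\frac{\Delta r}{3r}+2\mathcal E\left[\gamma_E+\ln\frac{m_{\rm DS}r\gamma}2\right]-m^2r^2+o(1).$$

Subtract the two expressions and use $\sum_{l<p}(2l+1)\psi(l+1)=p^2\psi(p)-\frac12p(p-1)$, which follows by induction. The result is the exact formula
$$\begin{aligned}16\pi^2r^2\langle\phi^2\rangle={}&\lim_{p\to\infty}\Big[\sum_{l<p}(2l+1)y_l+p^2(2\ln p-1)-\tfrac16+2\mathcal E\ln p\Big]\\&+m^2r^2+\frac{\Delta r}{3r}-2\mathcal E\ln(m_{\rm DS}r).\end{aligned}\tag{16}$$

*Summation.* For $U>-(j+\frac12)^2$ define
$$\Phi_j(U)=\lim_{p\to\infty}\Big[p^2(2\ln p-1)-\tfrac16+2(U-\tfrac1{12})\ln p-\sum_{l=j}^{p-1}(2l+1)\ln Z_l\Big].\tag{17}$$
The Appendix shows that the limit exists and that
$$\Phi_j'(U)=\psi(j+\tfrac12+i\sqrt U)+\psi(j+\tfrac12-i\sqrt U).\tag{18}$$

Insert (14) and (15) into (16). For $k\ge2$,
$$\sum_{l\ge j}\frac{2l+1}{Z_l^{k}}=\frac{(-1)^k\,\Phi_j^{(k)}}{(k-1)!}.$$
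The only term with $k=1$ is $K/(6Z_l)$. It sums to $\frac K6(2\ln p-\Phi_j')+o(1)$, and by (4) its logarithm supplies the coefficient needed in (17). The $n$th order therefore contributes
$$D_n=\sum_{k=n}^{3n}\frac{(-1)^kc_{nk}}{(k-1)!}\,\Phi_j^{(k)}(U).$$

It remains to sum the errors (14). Since $M_l^2-M_{l-1}^2=2l/r^2$, comparison with an integral gives
$$\sum_{l\ge j}\frac{2l+1}{M_l^{2N+2}}\le\frac{2j+1}{M_j^{2N+2}}+\frac{3r^2}{2NM_j^{2N}} .$$
We have proved the following.

**Theorem 1.** *Let the vacuum be stable, let (3) and (10) hold, and let $\lambda\le\lambda_0$. Then*
$$\boxed{\begin{aligned}16\pi^2r^2\langle\phi^2\rangle={}&\sum_{l<j}(2l+1)y_l+\Phi_j(U)+\sum_{n=1}^ND_n\\&+m^2r^2+\frac{\Delta r}{3r}-2\mathcal E\ln(m_{\rm DS}r)+E_{N,j},\end{aligned}}\tag{19}$$
*where*
$$|E_{N,j}|\le C\,(1+B/L)\,(2j+1+r^2M_j^2)\,\lambda^{2N+2}.\tag{20}$$
*The constants $C$ and $\lambda_0$ depend only on $N$, $\kappa$ and a bound for $|\xi|$.*

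The fourth-order approximation is the case $N=2$. With $\Phi=\Phi_j$, its derivative terms are
$$D_1=-\frac K6\Phi'-\frac P6\Phi''-\frac S{12}\Phi''',$$
$$\begin{aligned}D_2={}&\frac{K^2+2\Delta K}{60}\Phi''+\frac{2KP+2\nabla K\cdot\nabla U+\Delta P}{60}\Phi'''+\frac{5P^2+6KS+8\nabla P\cdot\nabla U+2\Delta S}{360}\Phi^{(4)}\\&+\frac{5PS+3\nabla S\cdot\nabla U}{360}\Phi^{(5)}+\frac{S^2}{288}\Phi^{(6)}.\end{aligned}$$

The distant geometry enters the bound (20) only through $B$. If $V_j\ge0$ everywhere, then $B\le CL$. To see this, combine (5), (11) and $M_jL\ge1$ with the elementary inequality
$$u(x_0)^2\le C\Big(L\int_{-L}^Lu_x^2\,dx+\frac1L\int_Ju^2dx\Big),\qquad|x_0|\le L.$$
For $\xi=0$ the same argument applies to $v$ in (6), so $B\le CL$ for every wormhole. In both cases the error bound is purely local. Numerical values of $C$ and $\lambda_0$ have not been computed.

## IV. Analysis

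We consider separately the regions $r\gtrsim L$ and $r\ll L$.

### A. The case $r\gtrsim L$

For a light field this region has no small parameter, and the approximation of Ref. [4] does not apply. Theorem 1 still applies for all sufficiently large $j$. Since $B$ decreases with $j$, the error is $O(j^{-2N})$. Thus (19) converges to the exact value as $j\to\infty$, at every point of every wormhole with a stable vacuum.

For a heavy field one may take $j=0$, and the error is $O(m^{-2N})$. This limit is known to give the DeWitt–Schwinger expansion [2,7], so it provides a check on (19). Put $z=m^2r^2$ and use Eq. (A3).

In a flat region, $f=1$ and $r'=1$, one has
$$K=-2,\qquad U=z-\tfrac14,\qquad P=2z,\qquad S=4z^2,$$
$$\Delta P=4z,\qquad\nabla P\cdot\nabla U=8z^2,\qquad\Delta S=48z^2,\qquad\nabla S\cdot\nabla U=32z^3 .$$
Up to $O(z^{-2})$, the term $D_2$ equals $-1/(15z)$ and the other terms of (19) add up to $+1/(15z)$. They cancel, as they must.

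At the throat of the wormhole $f=1$, $r^2=\rho^2+r_0^2$, all gradients vanish, and
$$K=2,\qquad\Delta K=-8,\qquad\Delta r/r=1,\qquad U=z+\tfrac34-2\xi,$$
$$P=2z-2+4\xi,\qquad\Delta P=4z+O(1),\qquad\Delta S=8z^2+O(z).$$
Equation (19) gives
$$16\pi^2m^2r_0^4\langle\phi^2\rangle=2\xi^2-2\xi+\tfrac{11}{30}+O(z^{-1}),$$
which is the DeWitt–Schwinger value.

The large-mass formula in the preprint [4] gives $2\xi^2-\frac4{21}$ here, and $4\pi^2m^2\langle\phi^2\rangle=-9/(70r^4)$ in a flat region. Its departure from the DeWitt–Schwinger term was attributed there to topology. Theorem 1 excludes this explanation, because every coefficient of the expansion in $1/m^2$ is local.

### B. The case $r\ll L$

For constant $f$ and $r$, the terms of (19) with $j=0$ reproduce the cylinder result of Ref. [4], by Eq. (A2). Nothing singular happens at $\mu^2=0$: for $U<0$ the arguments in (18) simply become real. The choice $j=0$ fails only when $M_0L$ is no longer large or (10) fails. In that case $j=1$ works for all $\xi>-1$ in a sufficiently long throat, and only the single number $y_0$ is nonlocal.

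We now bound $y_0$ using static data alone. Assume $V_0\ge0$ everywhere and put $b=2g_0(0)$. We claim that
$$\frac1{\omega+1/b}\le2g_0(\omega)\le\frac{\tanh\omega b}\omega .\tag{21}$$

For the lower bound, let $u(0)=1$ and insert $ue^{-\omega|x|}$ into (5). After an integration by parts the integral equals
$$2\omega+\int e^{-2\omega|x|}(u_x^2+V_0u^2)\,dx\le2\omega+\int(u_x^2+V_0u^2)\,dx .$$
Taking the infimum gives $1/g_0(\omega)\le2\omega+2/b$.

For the upper bound, let $\varphi_{xx}=V_0\varphi$ with $\varphi(0)=1$ and $\varphi_x(0)=0$. Then $\varphi\ge1$. Put $u=\varphi v$ and $t=\int_0^xd\tilde x/\varphi^2$. The variable $t$ ranges over an interval $(-a_-,a_+)$, possibly infinite. The integral in (5) becomes
$$\int(v_t^2+\omega^2\varphi^4v^2)\,dt\ge\int(v_t^2+\omega^2v^2)\,dt\ge\omega\,(\coth\omega a_++\coth\omega a_-).$$
At $\omega=0$ its infimum is exactly $1/a_++1/a_-=2/b$.

The function $F(s)=s\coth s$ is convex, since $F''=2(F-1)/\sinh^2s>0$. Hence $k\mapsto kF(\omega/k)=\omega\coth(\omega/k)$ is convex. Jensen's inequality at $k=1/a_\pm$ gives $1/g_0(\omega)\ge2\omega\coth\omega b$, which proves (21).

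Now integrate (21), using the standard formula $\int_0^X\frac{\tanh s}{s}ds=\ln(4e^{\gamma_E}X/\pi)+o(1)$. We obtain
$$y_0=2\ln\frac{b\sqrt w}2+2\Theta,\qquad\Theta=\int_0^\infty\Big[2g_0(\omega)-\frac1{\omega+1/b}\Big]d\omega,\tag{22}$$
$$0\le\Theta\le\Theta_*\equiv\gamma_E+\ln\frac4\pi\approx0.819 .\tag{23}$$
This holds for every $m$ and $\xi$ with $V_0\ge0$. Together with (19), it controls the passage from massive to massless fields.

Let $m=\xi=0$. Then $V_0=r_{xx}/r$, so $V_0\ge0$ means that $r$ is convex in $x$. For $f=1$ this is the flare-out condition $r''\ge0$, imposed everywhere. By (5) and (6), the length $\ell=\sqrt f\,b$ is
$$\ell=2\sqrt f\,r^2\,\frac{I_+I_-}{I_++I_-},\qquad I_\pm=\left|\int_\rho^{\pm\infty}\frac{d\tilde\rho}{\sqrt f\,r^2}\right|.\tag{24}$$

Apply Theorem 1 with $j=N=1$. Here $\lambda=r/(\sqrt2L)$ and $B\le CL$. Both $U+\frac14=\Delta r/r$ and $K$ are $O(r^2/L^2)$, while $P$ and $S$ are $O(r^4/L^4)$. By (2), $\Delta r/r-K/6=(2-r^2R)/6$. Expanding $\Phi_1$ about $U=-\frac14$ with the values (A1) gives the following result.

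**Theorem 2.** *Let $m=\xi=0$, and let $r/L$ be smaller than an absolute constant at the observation point. Then*
$$\boxed{\begin{aligned}8\pi^2r^2\langle\phi^2\rangle={}&\ln\frac\ell{2r}+\Theta+2\zeta'(-1)-\frac14+\frac{r^2R}6\ln(m_{\rm DS}r)\\&+\frac{(1-2\gamma_E)(2-r^2R)}{12}+\frac{\Delta r}{6r}+O\Big(\frac{r^4}{L^4}\Big),\end{aligned}}\tag{25}$$
*with an absolute constant in the remainder. If $r_{xx}\ge0$ everywhere, then*
$$0\le\Theta\le\gamma_E+\ln(4/\pi).$$
*Neither bound can be improved, even as $r/L\to0$.*

Only the last assertion remains to be proved. Take $f=1$, $r$ even, and the observation point $\rho=0$, where $r=r_0$. Then
$$\frac1{2g_0(\omega)}=\inf_{v(0)=1}\int_0^\infty\frac{r^2}{r_0^2}(v_\rho^2+\omega^2v^2)\,d\rho,\qquad b=\int_0^\infty\frac{r_0^2}{r^2}\,d\rho .$$
Let $\chi(t)$ be smooth and convex, zero for $t\le0$, positive for $t>0$, and of unit slope for $t\ge1$.

*Upper endpoint.* Take $r=r_0+\chi(|\rho|-1)$ and let $r_0\to0$. We may take $L=1$, and $b\to1$. Trial functions supported in $[0,1]$ give $2g_0\ge\omega^{-1}\tanh\omega$. Hence $\Theta\ge\Theta_*-\ln b$, and so $\Theta\to\Theta_*$.

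*Lower endpoint.* Take
$$r=\eta^2\left(1-\eta+\sqrt{\rho^2+\eta^2}\right)+(1-\eta^2)\,\chi(|\rho|-1/\eta),\qquad\eta\to0 .$$
Here $r_0=\eta^2$, we may take $L=c\eta$, and $b\to1$. Since $r/r_0\ge1-\eta+|\rho|$, comparison with a cone gives
$$\frac1{2g_0}\ge(1-\eta)^2\omega+1-\eta .$$
The integrand in (22) therefore tends to zero pointwise. By (21) it lies between $0$ and $\min\{b,1/(b\omega^2)\}$. Dominated convergence gives $\Theta\to0$.

Both families are smooth, convex and asymptotically flat, with $r_0/L\to0$. This completes the proof.

At a global minimum of $r$, the upper bound $\Theta\le\Theta_*$ holds without convexity. Indeed, its proof uses only $\varphi\ge1$, and there $\varphi=r/r_0$.

Theorem 2 also shows that no local formula can describe this field. If a convex wormhole with $f=1$ contains a cylinder of radius $r_0$ and half-length $d$, then $\ell\ge d$ at its centre. As $d$ grows, $\langle\phi^2\rangle$ at the centre tends to $+\infty$, although the metric near that point does not change.

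As an explicit example, take $f=1$ and $r=r_0\cosh(\rho/a)$ for $|\rho|\le\rho_1$, where $r_0\ll a$ and $r'(\rho_1)=\frac12$. Continue $r$ in any smooth, convex, asymptotically flat way. On the inner interval $V_0=a^{-2}$. With $\varpi^2=\omega^2+a^{-2}$, Dirichlet and Neumann conditions at $\pm\rho_1$ in (5) give
$$\tanh\varpi\rho_1\le2\varpi g_0(\omega)\le\coth\varpi\rho_1 .$$
Since $e^{-\rho_1/a}\le r_0/a$, it follows that $\ell/a=1$ and $\Theta=\ln2$, both up to $O(r_0^2/a^2)$. At the throat,
$$8\pi^2r_0^2\langle\phi^2\rangle=\ln\frac a{r_0}+2\zeta'(-1)-\frac14+\frac{r_0^2R}6\ln(m_{\rm DS}r_0)+O\Big(\frac{r_0^2}{a^2}\Big).$$

## Appendix: Values and asymptotics of $\Phi_j(U)$

The $U$-derivative of the bracket in (17) is
$$2\ln p-\sum_{l=j}^{p-1}\left[\frac1{l+\frac12+i\sqrt U}+\frac1{l+\frac12-i\sqrt U}\right].$$
It converges locally uniformly to (18). Also $\Phi_{j+1}=\Phi_j+(2j+1)\ln Z_j$. It is therefore enough to evaluate the limit (17) for one $j$ and one $U$.

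For $j=1$ and $U=-\frac14$ we have $Z_l=l(l+1)$, and
$$\sum_{l=1}^{p-1}(2l+1)\ln[l(l+1)]=4\sum_{l=1}^pl\ln l-(2p+1)\ln p .$$
Glaisher's formula reads
$$\sum_{l=1}^pl\ln l=\Big(\frac{p^2}2+\frac p2+\frac1{12}\Big)\ln p-\frac{p^2}4+\frac1{12}-\zeta'(-1)+o(1).$$
Together with (18), it yields
$$\Phi_1(-\tfrac14)=4\zeta'(-1)-\tfrac12,\qquad\Phi_1'(-\tfrac14)=\psi(1)+\psi(2)=1-2\gamma_E.\tag{A1}$$

For $U>0$, the Abel–Plana formula for half-integer sums turns (17) into
$$\Phi_0(U)=U\ln U-U-4\int_0^\infty\frac{t\ln|U-t^2|}{e^{2\pi t}+1}\,dt.\tag{A2}$$
Expanding the logarithm for large $U$ gives
$$\Phi_0(U)=\Big(U-\frac1{12}\Big)\ln U-U+\frac7{480\,U}+O(U^{-2}).\tag{A3}$$
By (18) and Stirling's series, this expansion may be differentiated term by term.
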